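\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf CONSISTENT INTERACTIONS}\\[3mm]
{\Large\bf OF MASSLESS GAUGE FIELDS}\\[3mm]
{\Large\bf OF ARBITRARY YOUNG SYMMETRY TYPE}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the local Poincar\'e invariant interactions of massless bosonic
fields of positive energy in dimension $D\geq4$, allowing infinite towers
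of fields and any number of derivatives. For arbitrary Young symmetry we
prove that the Yang--Mills and Einstein vertices are the only non-abelian
cubic vertices which survive at quartic order, and that, to all orders, an
Einstein graviton interacts with no field other than itself and differential
forms. For symmetric tensors we solve the deformation problem completely.
Every interaction is equivalent to a sum of mutually decoupled generally
covariant theories of one metric, Yang--Mills fields and scalars, and of one
flat space theory in which all fields of spin $\geq2$ keep their free gauge
transformations. When fields with $(D-2)/2$ rows are present, as in $D=4$,
the minimal couplings are assumed to preserve parity.
\end{abstract}

\section{Introduction}

This paper asks how massless gauge fields of given Young symmetry can
interact in flat space. The kinematics of such fields is described by the
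complexes of Dubois-Violette and Henneaux and by their generalized Poincar\'e
lemma \cite{DVH}. Behind that calculus lies a dynamical question, raised by
Fronsdal \cite{F} for symmetric tensors: find all local nonlinear deformations
of the free action and of its gauge symmetries. Much is known about cubic
vertices \cite{Met} and about their obstructions at the next order
\cite{BBL,Tar,MR,Ser}; see \cite{BBS} for a review. Our concern is with
statements which hold to all orders, and for every Young diagram.

We begin with a Poincar\'e lemma for vertices: a vertex whose on-shell
amplitude vanishes is a field redefinition. It makes it possible to apply
a residue computation in four dimensions to Lagrangians in any dimension.
We deduce that a cubic vertex containing a field with $s$ columns has at
least $2s$ derivatives and is abelian, unless it is a Yang--Mills or
gravitational minimal coupling (Theorem 1). We then prove that all fields with
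two or more columns, apart from the graviton itself, decouple from an Einstein
graviton to all orders (Theorem 2). Finally we determine all interactions of
symmetric tensor fields (Theorem 3). This answers Fronsdal's question in
Minkowski space, for formal local interactions and under the hypotheses of
Section 2.

Several known no-go and uniqueness results are special cases. They are
discussed next to the theorems which contain them.

\section{Definitions}

Space-time is $\mathbb R^D$, $D\geq4$, with signature $(-,+,\dots,+)$.
A Young diagram $Y$ has $s$ columns and $r\leq(D-2)/2$ rows, and $V_Y$ is the
representation of $O(D-2)$ on traceless tensors of symmetry $Y$. Every
irreducible tensor representation of $SO(D-2)$ occurs in some $V_Y$. Taller
diagrams, which give dual descriptions, are considered in Section 8. We call
a field a {\sl form} if $s\leq1$ (scalars included), and a {\sl graviton} if
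$Y=(2)$.

We use the antifield formalism \cite{BH,BBH}. A {\sl free field of type $Y$}
consists of a tensor field $\varphi$ with values in a space $\Phi$, ghosts of
ghost numbers $1,\dots,r$, antifields of ghost numbers $-1,\dots,-r-1$, and a
real quadratic solution $S_2$ of the master equation, invariant under the
full Poincar\'e group. When $\partial$ is replaced by $p\in\CC^D$, the gauge
operators, the kinetic operator and their transposes form a complex
\begin{equation}\label{symb}
\cdots\longrightarrow\Xi\xrightarrow{R(p)}\Phi\xrightarrow{L(p)}\Phi^*
\xrightarrow{R(p)^T}\Xi^*\longrightarrow\cdots
\end{equation}
We require the following.
\begin{itemize}
\item[(F1)] $L$ is symmetric and homogeneous of degree 2. The other maps are
homogeneous of degree 1.
\item[(F2)] The complex is exact if $p^2\neq0$. If $p\neq0$ is null, it is
exact except at $\Phi$ and $\Phi^*$. The stabilizer of the line $\CC p$ acts on
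$V(p)=\Ker L(p)/\im R(p)$ through $O(p^\perp/\CC p)$, by the representation
$V_Y$.
\item[(F3)] The derivative of $L$ in the direction $q$ induces on $V(p)$ the
form $2(p\cdot q)\langle\,,\rangle$, where $\langle\,,\rangle$ is positive
definite for real $p$.
\end{itemize}
These are the usual properties of the actions of Fronsdal and Labastida
\cite{F,Lab,AGT}. For one row or one column we take the Fronsdal action or the
standard action for forms. In the other cases only (F1)--(F3) are used.
Note that $V(tp)=V(p)$.

Near a null vector $p_0\neq0$ the map $R$ has constant rank. Restrict $L$ to a
complement of $\im R(p_0)$, and complete the square in the directions in which
$L(p_0)$ is nondegenerate. The remaining form vanishes on the cone, by (F2).
Hence (\ref{symb}) is locally the direct sum of a split exact complex and of
\begin{equation}\label{loc}
V\xrightarrow{\ p^2\langle\,,\rangle\ }V^* ,
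\end{equation}
with $V$ and $\langle\,,\rangle$ extended off the cone. In particular the
propagator has a simple pole, whose residue is the inverse of
$\langle\,,\rangle$.

We consider a finite or countable collection of free fields, with total action
$S_2$ and differential $\sigma=(S_2,\cdot)$. Each diagram is assumed to occur
finitely many times, and each irreducible Lorentz representation to occur in
only finitely many of the fields and ghosts. For symmetric tensors this just
means finitely many fields of each spin.

Give {\sl weight} 1 to $\partial$, weight $-g$ to a variable of ghost number
$g\geq0$, and weight $g+1$ to a variable of ghost number $-g<0$. Then $\sigma$
preserves the weight. The weight of a term containing only the fields
$\varphi$ is its number of derivatives.

An {\sl interaction} is a solution
\[
S=S_2+S_3+S_4+\cdots,\qquad (S,S)=0,
\]
where $S_n$ is a real functional of ghost number 0 and of degree $n$ in the
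variables, invariant under the connected Poincar\'e group. Each $S_n$ is a
formal series in the weight, whose terms for given fields are local. By
Lorentz invariance and the assumption on the spectrum, each coefficient of an
antibracket is a finite sum. Two interactions are {\sl equivalent} if they are
related by a constant orthogonal mixing of identical fields and by a canonical
transformation generated by $B_3+B_4+\cdots$, where $B_n$ is of the same kind
as $S_n$ but has ghost number $-1$. Thus a $\sigma$-exact term can be removed
from $S_n$ at the cost of changing $S_{n+1},S_{n+2},\dots$

If $r=(D-2)/2$, then $V_Y$ splits under $SO(D-2)$ into two chiral halves. We
therefore make one more assumption.
\begin{itemize}
\item[(P)] If some diagram has $(D-2)/2$ rows, then the terms of $S_3$ of weight
1, and those of weight 2 which contain a graviton, are invariant under
reflections.
\end{itemize}

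\section{The complexes $F$ and $K$}

The linear local functions of one field form a complex
$F=(F^{-r-1}\to\cdots\to F^r)$ of free $\CC[p]$-modules. Its fibre at $p$ is
dual to (\ref{symb}). The multilinear functionals of $n$ given fields form the
complex
\[
K=(F_1\otimes\cdots\otimes F_n)/P,\qquad P=p_1+\cdots+p_n .
\]
Tensor products are over $\CC$, and $M/P$ is the quotient of $M$ by the
submodule generated by the components of $P$. Thus $K$ is a complex of free
modules over the ring of polynomials on the linear space $\{P=0\}$. It is finite
dimensional in each weight. Consequently all primitives found below can be
chosen real, graded symmetric and Lorentz covariant, and we shall not repeat
this.

We need the following form of the Auslander--Buchsbaum formula \cite{Eis}.

\begin{lemma}\label{depth}
Let $K$ be a finite complex of finitely generated free modules over a
polynomial ring, and let $H^i(K)$ be its lowest nonzero cohomology. Let $Z$ be
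the variety of an associated prime of $H^i(K)$. Let $j$ be the lowest degree in
which the fibre of $K$ at the generic point of $Z$ has cohomology. Then
$i=\codim Z+j$.
\end{lemma}

\pf Localize at the prime and remove a split exact summand, so that $K$ is
minimal and begins in degree $j$. Then $K^j\to\cdots\to K^i$ is a minimal
resolution of the cokernel of $K^{i-1}\to K^i$. This cokernel contains
$H^i(K)$, so it has depth 0. Its projective dimension $i-j$ is therefore the
dimension $\codim Z$ of the local ring. \eop

The fibre of $F$ is exact off the cone. Its cohomology begins in degree $-1$ on
the punctured cone, and in degree $\geq-r-1$ at the origin. Lemma \ref{depth}
gives $H^i(F)=0$ for $i<0$. Let $E=(F^0\to\cdots\to F^r)$ be the subcomplex
without antifields, and put
\[
\cC=H^0(E),\qquad I=\sigma F^{-1},\qquad W=\cC/I=H^0(F),\qquad
\cK^g=H^g(E)=H^g(F)\quad(g\geq1).
\]
The elements of $\cC$ are the gauge invariant linear functions. For
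unconstrained symmetric tensors these are the curvatures of \cite{DVH} and their
derivatives. The module $\cK^g$ is dual to the space of Killing parameters of
ghost number $g$.

\begin{lemma}\label{killing}
The weights occurring in $\cK^g$ are at most $s-1-g$.
\end{lemma}

\pf The local cohomology of $F$ at the origin vanishes in degrees $<D-r-1$, and
$g\leq r<D-r-1$. So $\cK^g$ embeds in the hypercohomology of $F$ on
$\CC^D\setminus0$. By (\ref{loc}), the part of weight $j$ of the latter is
$H^g(Q,V^*\otimes\mathcal O(j))$, where $Q$ is the projective null quadric.
This bundle is homogeneous with highest weight $(j,Y_1,Y_2,\dots)$, where $Y_i$
are the lengths of the rows; the last entry occurs with both signs if
$r=(D-2)/2$. By Bott's theorem \cite{Bott}, its cohomology in degree $g$,
$1\leq g\leq r$, vanishes unless $j+g<Y_g$. \eop

Let $X_m$ be the variety of $m$-tuples of nonzero null vectors with zero sum.
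Then $X_1$ is empty and $\dim X_2=D-1$. For $m\geq3$ the differentials of the
$p_i^2$ on $\{P=0\}$ are independent unless all the $p_i$ are collinear. The
collinear locus has dimension $D+m-3<m(D-1)-D$. Hence every component of $X_m$
has dimension $m(D-1)-D$, and the $p_i^2$ are generically transverse on it. A
proper partial sum of the momenta vanishes on $X_a\times X_{m-a}$, which has
dimension at most $m(D-1)-2D+2$. It therefore vanishes identically on no
component of $X_m$.

\section{A Poincar\'e lemma for vertices}

A {\sl vertex} is a cocycle of $K$ of ghost number 0. Its {\sl amplitude} is
the value of its part without ghosts and antifields on
$V(p_1)\times\cdots\times V(p_n)$, for $(p_i)\in X_n$.

\begin{lemma}\label{poinc}
{\rm(a)} For $n\geq3$ one has $H^i(K)=0$ for $i<0$, and a vertex with zero
amplitude is exact. A vertex is also exact if its class is annihilated by a
proper partial sum of the momenta.

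{\rm(b)} For $n=2$, a cocycle of ghost number $-1$ induces a linear map
$V_1(p)\to V_2(p)$, and is exact if this map vanishes. Suppose it is homogeneous
and depends linearly and covariantly on a parameter in an irreducible Lorentz
representation with $y$ columns. Then it is exact unless its weight is $y+2$.
\end{lemma}

\pf Let $Z$ be as in Lemma \ref{depth}. At its generic point all momenta are
null, since otherwise the fibre is exact. Suppose that $m$ of them are nonzero.
Since $r+1\leq D/2$, we have $j\geq-m-(n-m)D/2$. The dimension counts above give
\[
\codim Z+j\ \geq\
\begin{cases}
(n-m)D/2 & m\geq3,\\
(n-2)D/2-1 & m=2,\\
(n-2)D/2 & m=0,
\end{cases}
\]
and equality requires $Z$ to be dense in a component of its stratum.

For $n\geq3$ this shows that there is no cohomology in negative degree, and that
the associated primes of $H^0(K)$ are generic points of $X_n$. At such a point
(\ref{loc}) identifies $K$, up to homotopy, with the Koszul complex of the
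transverse functions $p_i^2$, tensored with $\bigotimes V(p_i)^*$. Thus the
localization of a class is its amplitude. This proves (a), the last assertion
following from the end of Section 3.

For $n=2$ the same estimate shows that $H^{-1}(K)$ embeds in its localization
at the generic point of the cone. A cocycle of degree $-1$ is a chain map
between the two complexes (\ref{symb}). By (\ref{loc}) the localization is
${\rm Hom}(V_1(p),V_2(p))$, and a map of degree $d$ in $p$ has weight $d+2$.
Null rotations fixing $p$ act trivially on this space. So the dependence on the
parameter factors through their coinvariants, on which a boost along $p$ has
weight $y$. Covariance forces $d=y$. \eop

The use of depth on the variety of null momenta has a precedent in the work of
N\"utzi and Reiterer \cite{NR} on Yang--Mills and gravitational amplitudes.

\section{Cubic vertices}

\begin{theorem}
Up to equivalence, the cubic part of an interaction is a sum of vertices of the
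following kinds. Here $k$ is the weight and $s$ is the largest number of columns
among the three fields.
\begin{itemize}
\item[\rm(i)] $k\geq2s$, and the vertex is at most linear in the ghosts, so that
it does not deform the gauge algebra.
\item[\rm(ii)] $k=s=1$, and the vertex is the Yang--Mills coupling of a vector
to two vectors or to two scalars.
\item[\rm(iii)] $k=s=2$, and the vertex is the Einstein coupling of three
gravitons, or the minimal coupling of a graviton to two forms of equal degree.
\end{itemize}
Only the master equation up to degree four is needed.
\end{theorem}

For symmetric tensors, the vertices with $k<2s$ are those which deform the gauge
transformations \cite{JT}. In four dimensions, the bound $k\geq2s$ on three-point
amplitudes was found by McGady and Rodina \cite{MR} by counting poles; see
also \cite{Ser}. Steps 1--3 below prove it in a form which allows infinitely many
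species. They use the four-particle test \cite{BC,MR}, which goes back to
Weinberg \cite{Wei}. Theorem 1 contains the obstruction of the three-derivative
spin three vertex \cite{BBL}. It extends to all diagrams, for vertices consistent
at quartic order, the rigidity of the gauge algebra known for two columns
\cite{BBHe,BBC}.

\paragraph{Step 1. Helicity couplings.}
Fix a four-dimensional Minkowski subspace and write its complex null vectors as
$p=\lambda\tl$, with $\lambda,\tl\in\CC^2$. Let $V$ be the direct sum, over all
fields, of the spaces $V(p_0)$ at one real null vector of this subspace.
Transport by $SL_2\times SL_2$ associates with $v\in V$ an element
$v(\lambda,\tl)\in V(\lambda\tl)$. This is well defined because null rotations
act trivially. We have $V=\bigoplus V_h$, where the helicity $h\in\mathbb Z$ is
defined by
\begin{equation}\label{hel}
v(t\lambda,\tilde t\tl)=(\tilde t/t)^h\,v(\lambda,\tl),\qquad v\in V_h .
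\end{equation}
Complex conjugation exchanges $V_h$ and $V_{-h}$, and $\langle\bar v,w\rangle$ is
a positive Hermitian product on $V$. We write $h_v$ for the helicity of $v$, and
we introduce the symmetric form $\beta(v,w)=(-1)^{h_w}\langle v,w\rangle$.

For $\tl_1+\tl_2+\tl_3=0$ and $v_i\in V_{h_i}$, invariance under
$SL_2\times SL_2$ and (\ref{hel}) give
\begin{equation}\label{C}
S_3\big(v_1(\lambda,\tl_1),v_2(\lambda,\tl_2),v_3(\lambda,\tl_3)\big)
=C(v_1,v_2,v_3)\,\det(\tl_1,\tl_2)^k,\qquad k=h_1+h_2+h_3 .
\end{equation}
Only the part of $S_3$ of weight $k$ contributes, as one sees by rescaling
$\lambda$. The trilinear form $C$ is cyclic, and a transposition multiplies it
by $(-1)^k$. Since $S_3$ is real, the same formula holds with the two kinds of
spinors exchanged, with weight $-\sum h_i$ and with
$\bar C(v_1,v_2,v_3)=\overline{C(\bar v_1,\bar v_2,\bar v_3)}$.

Replace $\tl_1$ by $t\tl_1$, keeping $\tl_2$ and the polarization
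$v_1(\lambda,\tl_1)$ fixed. The amplitude becomes
$t^{k-h_1}C(v_1,v_2,v_3)\det(\tl_1,\tl_2)^k$. It is regular at $t=0$, because
$S_3$ is polynomial in each weight. Hence
\begin{equation}\label{soft}
C(v_1,v_2,v_3)\neq0\quad\Longrightarrow\quad k\geq h_i\quad(i=1,2,3).
\end{equation}

For $\psi\in V_h$ and $j\geq0$, define an operator $N=N^j_\psi$ on $V$, lowering
the helicity by $j$, by
\[
\beta(Nv,w)=C(\psi,v,w)\qquad\text{for }h_v+h_w=j .
\]
It describes the couplings of $\psi$ of weight $k=h+j$. We have
$\beta(Nv,w)=(-1)^k\beta(v,Nw)$. It follows that the Hermitian adjoint is
$N^\dagger v=(-1)^h\,\overline{N\bar v}$, and that $N^\dagger$ has the same
symmetry under $\beta$. By (\ref{soft}), $N$ vanishes outside a bounded range of
helicities. So it is nilpotent if $j>0$.

\paragraph{Step 2. The quartic constraint.}

\begin{lemma}\label{ward}
Let $\psi\in V_h$, $N=N^j_\psi$ and $e=h-j\geq1$. Put
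\[
c_1=C(N^\dagger v_1,v_2,v_3),\quad c_2=C(v_1,N^\dagger v_2,v_3),\quad
c_3=C(v_1,v_2,N^\dagger v_3).
\]
Then $c_1+c_2+c_3=0$ if $e=1$, $c_1=c_2=c_3$ if $e=2$, and $c_1=c_2=c_3=0$ if
$e\geq3$.
\end{lemma}

\pf Let $J(v,w)=S_3(\cdot,v,w)$. For on-shell plane waves $v,w$ the Noether
identity gives $R^TJ(v,w)=0$. So the tree amplitude
\[
M=S_4(v_1,v_2,v_3,v_4)-\sum_{\text{3 channels}}J(v_i,v_4)\,L^{-1}J(v_l,v_m)
\]
is defined when the exchanged momenta are not null. It is gauge invariant.
Indeed, take commuting parameters $t_1,t_2,t_3$ with $t_i^2=0$, and the field
$\sum t_iv_i-\sum_{l<m}t_lt_mL^{-1}J(v_l,v_m)$. This solves the field equations up
to a multiple of $t_1t_2t_3$, whose pairing with $v_4$ is $M$. By the Noether
identity this multiple is annihilated by $R^T$. The other legs follow by
symmetry. By (\ref{loc}), $M$ has simple poles at nonzero null exchanged momenta,
and the residues are contractions of cubic amplitudes.

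Take $v_i\in V_{h_i}$ and $v_4=\psi$. Keep the part of $M$ of degree
$d=2k-2-h-\sum h_i$ in the momenta, where $k=h+j$. Choose distinct numbers
$z_1,z_2,z_3$, let $a_1=z_2-z_3$ and cyclically, and set
\[
\lambda_i=(1,z_i),\quad\tl_i=(a_i,u_i)\quad(i\leq3),\qquad
\lambda_4=\lambda,\quad\tl_4=(0,1).
\]
Here the $u_i$ are linear in $\lambda$ and satisfy $\sum u_i\lambda_i=-\lambda$.
The momenta add up to zero. Replacing $\lambda$ by $t^2\lambda$ and applying
${\rm diag}(t,t^{-1})$ to the $\tl$'s multiplies every momentum by $t$, and the
four polarizations together by $t^{\sum h_i-3h}$. So $M$ is homogeneous in
$\lambda$ of degree $k-1-2h=-e-1$. Its value $f(z)$ at $\lambda=(1,z)$ is thus
a rational function which is $O(z^{-e-1})$ at infinity. Since $(p_i+p_4)^2$ is a
fixed multiple of $a_i(z-z_i)$, its only possible poles are simple poles at the
$z_i$.

At $z=z_1$ we may take $(u_1,u_2,u_3)=(-1,0,0)$, because adding a multiple of
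$(a_i)$ to $(u_i)$ is an $SL_2$ transformation. Let $\epsilon=(1,0)$. The
exchanged momentum is $a_1\lambda_1\epsilon\neq0$. The weights of the two vertices
have sum $d+2$ and difference $h+\sum h_i$, so the vertex containing $\psi$ has
weight $k$. Its spinors are $(0,1)$, $(a_1,-1)$, $(-a_1,0)$ over the common
$\lambda_1$. By (\ref{hel}) and (\ref{C}), its value on $w(\lambda_1,\epsilon)$ is
$(-1)^ka_1^{h+h_1}\langle Nv_1,w\rangle$. The exchanged state is therefore
\[
(-1)^k\,a_1^{2h_1+e}\,(Nv_1)(a_1\lambda_1,\epsilon).
\]
The other vertex has the common spinor $\epsilon$ and the spinors $a_i\lambda_i$,
whose determinant is $-a_1a_2a_3$. For $i=2,3$ we have
$v_i(\lambda_i,a_i\epsilon)=a_i^{2h_i}v_i(a_i\lambda_i,\epsilon)$. Hence the
residue of $f$ at $z_1$ is $a_1^{e-1}c_1'$, with $c'_1=\bar C(Nv_1,v_2,v_3)$, times
a nonzero factor which is the same for the three poles. The residue theorem gives
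\[
\sum_i a_i^{e-1}z_i^n\,c'_i=0,\qquad 0\leq n\leq e-1 .
\]
For $e=1$ the $c_i'$ have zero sum. For $e=2$ the vector $(a_ic_i')$ is
proportional to $(a_i)$. For $e\geq3$ the $c_i'$ vanish. Complex conjugation gives
the lemma. \eop

\paragraph{Step 3. Positivity.}
We claim that
\begin{equation}\label{bound}
N^j_\psi=0\quad\text{for }\psi\in V_h,\ j<h,\qquad
\text{unless }j=0\text{ and }h\in\{1,2\}.
\end{equation}
Apply Lemma \ref{ward} to $(\psi,v,w)$ with $h_v+h_w=0$. Then
\[
c_1=\beta(N^0_{N^\dagger\psi}v,w),\qquad c_2=\beta(NN^\dagger v,w),\qquad
c_3=(-1)^k\beta(N^\dagger Nv,w).
\]
If $e\geq3$, then $NN^\dagger=0$, so $N=0$. Now let $e\leq2$ and $j\geq1$. The
state $N^\dagger\psi$ has helicity $h+j\geq3$, so $c_1=0$ by the case just
treated. If $e=2$ we get $NN^\dagger=0$ again. If $e=1$, then $k=2h-1$ is odd and
we get $NN^\dagger=N^\dagger N$. A normal nilpotent operator vanishes. This proves
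(\ref{bound}).

\paragraph{Step 4. Return to $D$ dimensions.}
A generic point of $X_3$ spans a totally null plane. It is conjugate under
$SO(D,\CC)$ to a configuration (\ref{C}) or, if $D=4$, to the complex conjugate of
one. So $C$ determines the cubic amplitude. Suppose that three given fields have a
nonzero amplitude of weight $k$.

If $D=4$, then (\ref{soft}) says that $h_i+h_l\geq0$ for $i\neq l$. Hence one leg
of each nonzero component of $C$ has helicity $+s$.

Let $D\geq5$, and let $a$ be orthogonal to the four-dimensional subspace. The
Lorentz generator $(\lambda\tilde\mu)\wedge a$ annihilates all the momenta
$\lambda\tl$. It sends $v(\lambda,\tl)$ to
$\det(\tilde\mu,\tl)\,(\Lambda_av)(\lambda,\tl)$, where the $\Lambda_a$ are the
generators of $\mathfrak{so}(D-2)$ of helicity $-1$. Taking $\tilde\mu=\tl_3$
gives
\begin{equation}\label{move}
C(\Lambda_av_1,v_2,v_3)=C(v_1,\Lambda_av_2,v_3).
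\end{equation}
Now $V_Y$ is generated under the $\Lambda_a$ by its subspace of top helicity, and
that helicity is the number of columns of $Y$. So, for any chosen leg, $C$ has a
nonzero component of weight $k$ in which this leg has top helicity.

In both cases (\ref{soft}) and (\ref{bound}) show that $k\geq2s$ or
$k=s\in\{1,2\}$. All other parts of $S_3$ have zero amplitude, and are removed by
Lemma \ref{poinc}.

\paragraph{Step 5. Minimal couplings.}
Let $k=s\in\{1,2\}$. By Step 4, the amplitude is determined by the operators
$N^0_\psi$ with $\psi$ of top helicity $s$. They preserve helicity. For $D=4$ it
follows that the other two legs have equal spin. For $D\geq5$ they also commute
with the $\Lambda_a$, by (\ref{move}). An operator of helicity zero commuting with
$\Lambda_a$, $a^2\neq0$, is invariant under the corresponding $\mathfrak{sl}_2$.
Hence $N^0_\psi$ commutes with $SO(D-2)$, and the other two legs have the same
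diagram. Moreover $\psi\mapsto N^0_\psi$ is $SO(D-4)$-equivariant with invariant
values. The top helicity space has type $(Y_2,Y_3,\dots)$ under $O(D-4)$, and
since $r\leq(D-2)/2$ it has $SO(D-4)$-invariants only if $Y_2=0$. Thus every leg
with $s$ columns has one row. This leaves the triples of fields listed in (ii)
and (iii).

A constant graviton field $\varphi$ solves the free equations. So the part of
weight 2 of $S_3(\varphi,v,w)$, at momenta $(0,p,-p)$, is a bilinear form on
$V(p)$. Null rotations act trivially on $V(p)$, so this form depends on $\varphi$
only through $\varphi(p,p)$ and the trace. The boost weight excludes the trace.
The form is therefore $\varphi(p,p)\langle bv,w\rangle$, where $b$ is real,
symmetric, and commutes with the little group. By (P) and Schur's lemma, $b$ acts
only on the species labels. For a vector one finds in the same way
$(\varphi\cdot p)\langle tv,w\rangle$, with $t$ real and antisymmetric. The limit
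used for (\ref{soft}) shows that $N^0_\psi$ is a fixed nonzero multiple of $b$,
respectively of $t$.

Write $b^x$ and $t^x$ for the operators belonging to a real combination $x$ of
gravitons or of vectors. By the symmetry of $C$, the tensor
$\langle b^xy,z\rangle$ on gravitons is totally symmetric, and
$\langle t^xy,z\rangle$ on vectors is totally antisymmetric. Any such data are
realized by the standard Yang--Mills, Einstein and minimal coupling vertices. For
gravity one writes the symmetric tensors as combinations of cubes and squares of
linear forms, and notes that a constant change of metric gives a nonzero multiple
of the identity for $b$, the same for gravitons and forms. The difference between
the given vertex and the standard one has zero amplitude, so it is exact.

\paragraph{Step 6. The gauge algebra.}
Let $k\geq2s$, and let $F'\subset F$ be the subcomplex
$\cdots\to F^{-1}\to\cC\to0$. Consider the surjection of
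$F_1\otimes F_2\otimes F_3$ onto the direct sum of the three complexes of the form
\[
(F/E)\otimes(F/F')\otimes(F/F').
\]
Its kernel is spanned by the terms without antifields and the terms having two
factors in $F'$. In ghost number 0, these are at most linear in the ghosts. The
cohomology of $F/F'$ consists of the $\cK^g$, and $F/E$ is free. After division by
$P$, the cohomology in degree 0 of each of the three complexes is therefore built
from subquotients of
\[
(\text{generators of }F^{-g-g'})\otimes\cK^g\otimes\cK^{g'} .
\]
By Lemma \ref{killing} these have weight at most
\begin{equation}\label{count}
(g+g'+1)+(s-1-g)+(s-1-g')=2s-1 .
\end{equation}
So a vertex of weight $k\geq2s$ is cohomologous to one coming from the kernel.
This completes the proof of Theorem 1. \eop

\section{Coupling to gravity}

\begin{theorem}
Up to equivalence, the fields of an interaction fall into disjoint sectors
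$\alpha=0,1,\dots,\nu$, and
\[
S=S^{(0)}+S^{(1)}+\cdots+S^{(\nu)}
\]
to all orders, where $S^{(\alpha)}$ depends only on the variables of sector
$\alpha$. Each sector $\alpha\geq1$ consists of exactly one graviton and of forms.
This graviton has a nonzero Einstein vertex, and is minimally coupled with the
same constant to all the forms of its sector. The action $S^{(0)}$ contains no
vertex of kind {\rm(iii)}.
\end{theorem}

For several gravitons and a two-derivative Lagrangian this is the theorem of
Boulanger, Damour, Gualtieri and Henneaux \cite{BDGH}, whose algebra of projectors
reappears below. The failure of minimal coupling for higher spins is due to
Aragone and Deser \cite{AD}; see also \cite{Por}. Theorem 2 excludes in addition
all non-minimal and indirect couplings, of any order and for any diagram.

\medskip
\pf Lemma \ref{ward} with $h=2$, $j=0$ gives
\begin{equation}\label{centroid}
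C(b^xv_1,v_2,v_3)=C(v_1,b^xv_2,v_3)=C(v_1,v_2,b^xv_3).
\end{equation}
Taking for $v_1$ the state of helicity 2 of a graviton $y$, we find
$b^yb^x=b^{\,b^xy}$. Since $b^xy=b^yx$, the $b^x$ form a commutative algebra of
real symmetric matrices. They act only on the finitely many gravitons and forms.
This algebra has a basis of mutually orthogonal projectors $\pi_1,\dots,\pi_\nu$.
It annihilates the gravitons $x$ with $b^x=0$. On the orthogonal complement of
these, $x\mapsto b^x$ identifies its action with the regular representation.
Hence each $\pi_\alpha$ has rank one on the gravitons, and the graviton in its
image has $b$ proportional to $\pi_\alpha$.

Let sector $\alpha$ be the image of $\pi_\alpha$, and let sector 0 be the common
kernel. Call a term {\sl mixed} if it contains variables of different sectors. By
(\ref{centroid}) the mixed cubic amplitudes vanish. By Lemma \ref{poinc} we may
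assume that $S_3$ has no mixed terms, and that its vertices of kind (iii) are the
standard ones.

Suppose now that $n\geq4$ and that $S_m$ has no mixed terms for $m<n$. Let
$\Theta_m$ be the mixed part of $S_m$. The bracket of two unmixed functionals is
unmixed, and the bracket of $S_3$ with a mixed functional is mixed. The bracket of
two $\Theta$'s has degree at least $2n-2>n+1$. So the master equation gives
\begin{equation}\label{mixed}
\sigma\Theta_n=0,\qquad\sigma\Theta_{n+1}+(S_3,\Theta_n)=0 .
\end{equation}

For a Killing parameter $\xi$, that is a polynomial solution of
$R(\partial)\xi=0$, let $\iota_\xi$ be the derivative with respect to the
corresponding ghost in the direction $\xi$. It is a derivation of the antibracket,
and it annihilates $S_2$. (This is the antifield form of the use of Killing
parameters in \cite{BBvD}.) Take for $\xi$ a constant vector, attached to the
graviton of a sector $\alpha\geq1$, and apply $\iota_\xi$ to (\ref{mixed}). The
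functional $\iota_\xi\Theta_n$ is a cocycle of ghost number $-1$ and degree
$n-1\geq3$. It is exact by Lemma \ref{poinc}(a), and so is its bracket with the
cocycle $S_3$. It follows that $(\iota_\xi S_3,\Theta_n)$ is exact.

The part of $S_3$ of weight $k$ contributes to $\iota_\xi S_3$ in weight $k+1$. By
Lemma \ref{poinc}(b) this contribution is exact unless $k=2$. For $k=2$ it is a
nonzero multiple of the generator of the translation $\xi$, acting on sector
$\alpha$ alone. Hence the class of $\Theta_n$ is annihilated by the total momentum
of the legs which belong to sector $\alpha$. Each term of $\Theta_n$ has, for some
$\alpha\geq1$, legs both inside and outside that sector. By Lemma \ref{poinc}(a),
$\Theta_n$ is exact and can be removed. The theorem follows by induction on $n$.
\eop

\section{Higher spin gauge fields}

In this section all diagrams have at most one row, so that $s$ is the spin.

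\begin{theorem}
Up to equivalence, every interaction of symmetric tensor fields is a sum of
decoupled actions $S^{(\alpha)}$, $0\leq\alpha\leq\nu$, of the following kind.
\begin{itemize}
\item[\rm(a)] For $\alpha\geq1$ the fields are one metric, a Yang--Mills
connection for a compact Lie algebra $\mathfrak g_\alpha$, and scalars in an
orthogonal representation of $\mathfrak g_\alpha$. The gauge transformations are
exactly the diffeomorphisms and the Yang--Mills transformations.
\item[\rm(b)] For $\alpha=0$ the vectors and scalars have exactly the
Yang--Mills transformations of a compact Lie algebra $\mathfrak g_0$. All fields
of spin $s\geq2$ are neutral, and their gauge transformations are exactly
\[
\delta\varphi_{\mu_1\dots\mu_s}=\partial_{(\mu_1}\varepsilon_{\mu_2\dots\mu_s)} ,
\]
under which all other fields are inert.
\end{itemize}
In each sector $S^{(\alpha)}=S^{\rm cl}+\Gamma$, where $S^{\rm cl}$ is an invariant
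functional of the fields alone and $\Gamma$ is the standard antifield term of these
transformations. Conversely, every such $S^{\rm cl}$ which is Poincar\'e invariant
and begins with the free action defines an interaction.
\end{theorem}

Explicitly, $\Gamma$ is the integral of the sum, over fields and ghosts, of each
antifield times the BRST variation of its variable. With $g=\eta+\kappa\varphi$
these variations are at most quadratic. So $\Gamma=\Gamma_2+\Gamma_3$ and
$(\Gamma,\Gamma)=0$. The converse statement is then immediate.

For spins one and two, Theorem 3 contains the uniqueness results of
\cite{Wald,BHT,BDGH}, with no bound on the number of derivatives. That vertices of
degree four and more do not deform the gauge transformations was anticipated in
\cite{FKM}. The proof has the same plan as the reduction of the antifield number
in \cite{BBH}, with the next lemma in place of the characteristic cohomology.

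Here $F=(F^{-2}\to F^{-1}\to F^0\to F^1)$. The module $\cK=\cK^1$ is dual to the
space of traceless Killing tensors of rank $s-1$. The Killing tensors of degree
$m$ in $x$ have Young symmetry $(s-1,m)$, $0\leq m\leq s-1$. So the irreducible
constituents of $\cK$ have at most $s-1$ columns. For a set $A$ of fields, let
$I_A$ be the kernel of $\bigotimes_A\cC\to\bigotimes_AW$. We write $\Tor_i(M)$ for
$\Tor_i^{\CC[P]}(M,\CC)$.

\begin{lemma}\label{flat}
If $|A|\geq2$, then $\Tor_i(I_A)=0$ for $i>0$. The kernel $T_A$ of
$I_A/P\to(\bigotimes_AF^0)/P$ vanishes if $|A|\geq3$. If $|A|=2$, it embeds
covariantly in the sections of ${\rm Hom}(V_1(p),V_2(p))$ over the punctured cone,
a section of degree $d$ having weight $d+2$.
\end{lemma}

\pf The module $I$ has the free resolution $F^{-2}\to F^{-1}$, so its depth at the
origin is at least $D-1$. The module $\cC$ is the kernel of a map of free modules,
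so its depth is at least 2. Hence $W$ also has depth at least 2, and $\cC$ and $W$
have projective dimension at most $D-2$. Away from the origin, $I$ is locally free,
$\cC$ is a direct summand of $F^0$, and $W$ is a vector bundle on the cone.

Let $m=|A|$. The module $I_A$ has a filtration with quotients
$W\otimes\cdots\otimes W\otimes I\otimes\cC\otimes\cdots\otimes\cC$. For each
quotient, apply Lemma \ref{depth} to the tensor product of free resolutions of the
factors, divided by $P$. Its cohomology in degree $-i$ is $\Tor_i$. Suppose that at
the generic point of $Z$ exactly $\ell$ momenta vanish, and that $w$ of the others
belong to factors $W$. There are three cases.
\begin{itemize}
\item If $\ell=m$, then $\codim Z=(m-1)D$ and $j\geq-(m-1)(D-2)-1$. The sum is
positive.
\item If $0<\ell<m$, then $\codim Z\geq\ell D+w-1$ and $j\geq-\ell(D-2)-w$. The
sum is positive.
\item If $\ell=0$, then $w<m$, so $\codim Z\geq w$, and $j=-w$.
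\end{itemize}
Thus the higher $\Tor$'s of $I_A$ vanish, and no momentum vanishes at the generic
point of an associated prime of $I_A/P$.

It follows that $T_A$ embeds in its restriction to the set where all $p_i\neq0$. On
this set $T_A=\Tor_1(\bigotimes W)$, which is computed by the Koszul complex of the
$p_i^2$ on $\{P=0\}$. For $m\geq3$ these form a regular sequence, since $X_m$ has
codimension $m$. For $m=2$ we obtain the bundle of Lemma \ref{poinc}(b). \eop

\begin{lemma}\label{rigid}
Let $a\in K$ be Lorentz invariant, of ghost number 0 and weight $k$. Suppose that
$\sigma a$ contains no antifields, and that $\iota_\xi\sigma a=0$ for all Killing
tensors $\xi$. If $n\geq4$, or if $n=3$ and $k\geq2s$ for the largest spin $s$, then
$a$ is the sum of an exact term and a term without antifields.
\end{lemma}

\pf Let $G=\bigotimes F_i/\bigotimes E_i$. This is a complex of free modules, and
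$a$ defines a class in $H^0(G/P)$. We must show that this class is zero. By the
K\"unneth formula $H(\bigotimes E)\to H(\bigotimes F)$ is onto. So $\sigma$
identifies $H^i(G)$ with the kernel of this map in degree $i+1$:
\[
H^i(G)=\bigoplus_{|A|=n-i-1}\Big(\bigotimes_{l\notin A}\cK_l\Big)\otimes I_A .
\]
By the spectral sequence $\Tor_i(H^j(G))\Rightarrow H^{j-i}(G/P)$, the cokernel of
$H^0(G)/P\to H^0(G/P)$ is built from subquotients of $\Tor_i(H^i(G))$, $i\geq1$.

Filter the $\cK_l$ by weight, so that the momenta act trivially on the quotients.
The summands with $|A|\geq2$ contribute nothing, by Lemma \ref{flat}, and
$I_\emptyset=0$. If $|A|=1$, then $i=n-2$. For $n\geq4$ this contributes nothing,
since $I$ has projective dimension at most 1. For $n=3$ it contributes a
subquotient of $(\cK\otimes\cK\otimes F^{-2})/P$, whose weights are less than $2s$
by (\ref{count}).

The class of $a$ therefore comes from invariant elements
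$\alpha_l\in(\cK_l\otimes I_{A_l})/P$ of weight $k$, where $A_l$ is the complement
of the leg $l$. This means that $\sigma a$ differs from a representative of
$\sum\alpha_l$ by the $\sigma$-variation of a term without antifields. Project the
$l$-th factor from $F^1_l$ to $\cK_l$. This kills that variation. It also kills
$\sigma a$, because it amounts to evaluating the ghost on all Killing tensors. So
$\alpha_l$ has zero image in $(\cK_l\otimes\bigotimes_{A_l}F^0)/P$.

By the vanishing of $\Tor_1$, the weight filtration of $\cK_l$ induces filtrations
of $(\cK_l\otimes I_{A_l})/P$ and of this last module with the expected quotients.
If $\alpha_l\neq0$, its leading part is thus a nonzero invariant element of
$\cK_{l,w}\otimes T_{A_l}$, where $\cK_{l,w}$ is the part of some weight $w$. For
$n\geq4$ this is impossible, since $T_{A_l}=0$. For $n=3$, the covariance argument
of Lemma \ref{poinc}(b) gives $k-w=y+2$, with $y\leq s-1$. Since $w\leq s-2$, we
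get $k\leq2s-1$, a contradiction. \eop

\noindent{\sl Proof of Theorem 3.} By Theorem 2 we may work in one sector.
Lemma \ref{ward} with $h=1$, $j=0$ says that each $t^x$ is a derivation of $C$.
Taking for $v_1$ the state of helicity 1 of a vector $y$ gives
$[t^x,t^y]=t^{\,t^xy}$. So $[x,y]=t^xy$ makes the vectors into a Lie algebra
$\mathfrak g$ with an invariant positive form, and $t$ is an orthogonal
representation of it on the scalars. These data, with the Einstein coupling
constant if $\alpha\geq1$, define $\Gamma$.

The vertices of kinds (ii) and (iii) have antifield part $\Gamma_3$. By Lemma
\ref{rigid}, those of kind (i) may be taken without antifields. Suppose inductively
that $n\geq4$ and that $S_m=S^{\rm cl}_m+\Gamma_m$ for $m<n$, where $\Gamma_m=0$ for
$m\geq4$. Since $(\Gamma_3,\Gamma_3)=0$, the master equation in degree $n$ reads
\begin{equation}\label{step}
\sigma S_n=-(\Gamma_3,S^{\rm cl}_{n-1}).
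\end{equation}
The right-hand side contains no antifields. For a Killing tensor $\xi$, its image
under $\iota_\xi$ is, up to sign, the variation of $S^{\rm cl}_{n-1}$ generated by
$\iota_\xi\Gamma_3$.

For $\xi\in\mathfrak g$ this is the linear action of $\mathfrak g$. By
(\ref{step}), the variation of $S^{\rm cl}_{n-1}$ under $\mathfrak g$ is exact. The
action of $\mathfrak g$ is completely reducible and commutes with $\sigma$. Hence
$S^{\rm cl}_{n-1}$ differs from its $\mathfrak g$-invariant part by an exact term.
Remove this term. The induction hypothesis and (\ref{step}) still hold, and
$S^{\rm cl}_{n-1}$ is now $\mathfrak g$-invariant.

For a Killing vector of the metric in a sector $\alpha\geq1$, the variation is a
Poincar\'e transformation of all the fields of the sector, so it vanishes. The
ghosts of the other fields do not occur in $\Gamma_3$. Thus $\iota_\xi\sigma S_n=0$
for every Killing tensor. By Lemma \ref{rigid} we can remove the antifields from
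$S_n$. This step changes $S$ only in degrees $\geq n-1$, so the process converges
as a formal series. The master equation for $S^{\rm cl}+\Gamma$ expresses the
invariance of $S^{\rm cl}$. \eop

The bound in Theorem 1 is sharp for symmetric tensors. By Lemma \ref{rigid}, every
cubic vertex with $k\geq2s$ has a representative without antifields, and $S_2$ plus
this representative solves the master equation exactly.

\section{Duality}

Diagrams with more than $(D-2)/2$ rows describe the same particles by dual
potentials. Lemma \ref{poinc} fails for them: the Freedman--Townsend vertex of
$(D-2)$-forms \cite{HK} is nontrivial, although its amplitude vanishes. The results
on amplitudes in Steps 1--4 of Section 5 use only (F1)--(F3), and remain valid.

Consider for instance the dual graviton in $D\geq5$, whose diagram has columns of
lengths $D-3$ and 1. Suppose that it has a nonzero cubic amplitude of weight $k<4$,
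with any two fields. Then $k=2$, and as in Step 5 some $N^0_\psi$ is a nonzero
operator commuting with $SO(D-2)$. This operator is a value of $S_3$ on a constant
field. We obtain a linear form on $\Phi$ which has boost weight 2 and is fixed by
the null rotations and by $SO(D-2)$. So $\Phi$ would contain the traceless symmetric
tensors of rank two. It does not, since it consists of a traceless tensor of hook
symmetry and a $(D-4)$-form. Therefore every cubic amplitude of a dual graviton in a
consistent theory has at least four derivatives, whatever the other massless bosonic
fields are. This complements the no-go theorem of \cite{BBHe}.

Two questions are left open within our setting. When fields with two or more rows
are present, couplings of Chapline--Manton type \cite{HK} can deform the gauge
transformations inside a sector. Theorems 1 and 2 allow for them, but we have not
classified them. And without (P), the operators $b^x$ may distinguish the two
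chiralities of a form, so that the sectors need not be defined by a local splitting
of the fields.

\begin{thebibliography}{99}\small

\bibitem{DVH} M. Dubois-Violette, M. Henneaux, {\it Generalized cohomology for
irreducible tensor fields of mixed Young symmetry type}, Lett. Math. Phys. 49 (1999)
245; see also Commun. Math. Phys. 226 (2002) 393.

\bibitem{F} C. Fronsdal, Phys. Rev. D 18 (1978) 3624.

\bibitem{Met} R. R. Metsaev, Nucl. Phys. B 759 (2006) 147.

\bibitem{BBL} X. Bekaert, N. Boulanger, S. Leclercq, {\it Strong obstruction of the
Berends--Burgers--van Dam spin-3 vertex}, arXiv:1002.0289.

\bibitem{Tar} M. Taronna, JHEP 05 (2017) 026.

\bibitem{MR} D. A. McGady, L. Rodina, {\it Higher-spin massless S-matrices in four
dimensions}, arXiv:1311.2938.

\bibitem{Ser} M. Serrani, {\it Massless spinning fields on the light-front: quartic
vertices and amplitudes}, arXiv:2602.12826.

\bibitem{BBS} X. Bekaert, N. Boulanger, P. Sundell, Rev. Mod. Phys. 84 (2012) 987.

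\bibitem{BH} G. Barnich, M. Henneaux, Phys. Lett. B 311 (1993) 123.

\bibitem{BBH} G. Barnich, F. Brandt, M. Henneaux, Phys. Rep. 338 (2000) 439.

\bibitem{Lab} J. M. F. Labastida, Nucl. Phys. B 322 (1989) 185.

\bibitem{AGT} K. Alkalaev, M. Grigoriev, I. Tipunin, {\it Massless Poincar\'e modules
and gauge invariant equations}, arXiv:0811.3999.

\bibitem{Eis} D. Eisenbud, {\it Commutative Algebra with a View Toward Algebraic
Geometry}, Springer, 1995, Chapter 19.

\bibitem{Bott} R. Bott, Ann. of Math. 66 (1957) 203.

\bibitem{NR} A. N\"utzi, M. Reiterer, Commun. Math. Phys. 392 (2022) 427.

\bibitem{JT} E. Joung, M. Taronna, JHEP 03 (2014) 103.

\bibitem{BC} P. Benincasa, F. Cachazo, {\it Consistency conditions on the S-matrix of
massless particles}, arXiv:0705.4305.

\bibitem{Wei} S. Weinberg, Phys. Rev. 135 (1964) B1049.

\bibitem{BBHe} X. Bekaert, N. Boulanger, M. Henneaux, Phys. Rev. D 67 (2003) 044010.

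\bibitem{BBC} X. Bekaert, N. Boulanger, S. Cnockaert, J. Math. Phys. 46 (2005) 012303.

\bibitem{BDGH} N. Boulanger, T. Damour, L. Gualtieri, M. Henneaux, Nucl. Phys. B 597
(2001) 127.

\bibitem{AD} C. Aragone, S. Deser, Phys. Lett. B 86 (1979) 161.

\bibitem{Por} M. Porrati, Phys. Rev. D 78 (2008) 065016.

\bibitem{BBvD} F. A. Berends, G. J. H. Burgers, H. van Dam, Nucl. Phys. B 260 (1985)
295.

\bibitem{Wald} R. M. Wald, Phys. Rev. D 33 (1986) 3613.

\bibitem{BHT} G. Barnich, M. Henneaux, R. Tatar, Int. J. Mod. Phys. D 3 (1994) 139.

\bibitem{FKM} S. Fredenhagen, O. Kr\"uger, K. Mkrtchyan, JHEP 06 (2020) 118.

\bibitem{HK} M. Henneaux, B. Knaepen, Phys. Rev. D 56 (1997) R6076.

\end{thebibliography}

\end{document}
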